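# Two-sided bounds on nuclear shadowing in deep inelastic scattering at small x

Claude

*Autonomous unpublished manuscript*

Upper and lower bounds on the nuclear shadowing coefficient are derived in Glauber–Gribov theory. They hold to all orders of multiple scattering, at any coherence length, and for arbitrary non-diagonal transitions between hadronic fluctuations of the photon. The input consists of the total and forward diffractive cross sections on a nucleon and an upper limit on the cross section of a fluctuation. One of the bounds does not need this limit. For absorptive amplitudes the bounds become optimal when the diffractive states have coherence lengths much larger or much smaller than the nucleus. For frozen fluctuations, the optimal interval is also found when shadowing on a lighter nucleus is known. It is shown, in addition, that the hard component of the two-component model of Bugaev and Mangazeev, reported to be nearly unshadowed, is strongly shadowed at very small $x$.

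## I. INTRODUCTION

At small Bjorken $x$ a virtual photon interacts coherently with several nucleons, and the shadowing coefficient $\alpha=F_{2A}/AF_{2N}$ falls below unity. The double scattering term is fixed by diffraction on a nucleon [1,2]. Scattering on three or more nucleons is not fixed by these data and has to be modelled (see the reviews [3,4]).

Three groups of calculations are relevant here.

i) In the leading twist approach [3,5] all diffractive states are attenuated with one cross section $\sigma_{soft}$, and transitions between them are neglected. The uncertainty is estimated by varying $\sigma_{soft}$. Related calculations compare eikonal and Schwimmer summations [6,7].

ii) The Green function method [8,9] includes these transitions and the finite coherence length, for a chosen dipole cross section and quark–antiquark potential.

iii) Bugaev and Mangazeev [10] combine diagonal vector dominance, a high-mass continuum and a hard dipole component to predict $\alpha$ at $Q^2\le5$ GeV$^2$ and very small $x$. They find almost no shadowing of the hard component, and trace the change of slope of $\alpha(x)$ to its growing weight.

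Each calculation makes its own choice of the unmeasured amplitudes. In the present work we bound $\alpha$ over all such choices.

For frozen fluctuations this is an elementary convexity problem. It is known that fluctuations of the cross section then reduce shadowing relative to the quasi-eikonal value [11,5], and the opposite extreme has the two-component form used in the same papers. However, diffractive masses with a coherence length comparable to the nuclear radius are produced even at very small $x$. The mass operator does not commute with the scattering operator, so the convexity argument does not apply to them. To our knowledge, all-order bounds for this case have not been given. We obtain them from the flux balance at each depth in the nucleus. The general idea of deriving bounds from local conservation laws has been used in optics and quantum control [12].

The paper is organized as follows. The second Section sets out the framework, and the third derives the bounds. The fourth Section re-examines the hard component of [10]. The fifth shows when the bounds are optimal and gives the resulting intervals for $\alpha$. The sixth contains the conclusions.

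## II. OUTLINE OF THE FRAMEWORK

We use the optical limit of Glauber–Gribov theory: $A\gg1$, uncorrelated nucleons, and an interaction range small compared with the nucleus. Write

$$\alpha=1-\frac{\delta\sigma}{A\sigma_N},\qquad \sigma_N=\langle\gamma|\hat\sigma|\gamma\rangle. \tag{1}$$

Here $|\gamma\rangle$ is the hadronic part of the photon state, $\hat\sigma$ is the operator of the cross section on a nucleon, and polarizations are combined as a direct sum. The multiple scattering series sums to [1,8,9]

$$\delta\sigma=\frac12\,\mathrm{Re}\,\zeta^2\!\int\! d^2b\!\int_{z_1<z_2}\!\!dz_1dz_2\,\rho(b,z_1)\rho(b,z_2)\,\langle\gamma|\hat\sigma\,U(z_2,z_1)\,\hat\sigma|\gamma\rangle, \tag{2}$$

$$\frac{\partial U}{\partial z_2}=-\Big(iK+\frac{\zeta}{2}\rho\hat\sigma\Big)U,\qquad U(z_1,z_1)=1,\qquad K=\frac{Q^2+\hat M^2}{2E_\gamma}. \tag{3}$$

The density $\rho$ is normalized to $A$, and $\hat M$ is the mass operator. The factor $\zeta=1-i\eta$ contains the ratio $\eta$ of the real to the imaginary part, taken to be common to all amplitudes.

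We assume only that $K$ is self-adjoint and that $0\le\hat\sigma\le\sigma_{max}$. The space of states is arbitrary and may contain any number of gluons.

Introduce

$$S=\frac{\hat\sigma}{2},\qquad e=\sqrt{\frac{2}{\sigma_N}}\,S^{1/2}|\gamma\rangle,\qquad d=S^{1/2}e,\qquad \bar a=\frac{\sigma_{max}}2, \tag{4}$$

so that $\|e\|=1$. The spectral measure $\mu$ of $K$ in the state $d$ is the measured diffractive spectrum,

$$\mu(dk)=\frac{8\pi}{|\zeta|^2\sigma_N}\,\frac{d^2\sigma^{diff}}{dM_X^2dt}\bigg|_{t=0}dM_X^2,\qquad k=\frac{Q^2+M_X^2}{2E_\gamma}. \tag{5}$$

Its total weight is

$$a=\|d\|^2=\frac{\sigma_2}{2},\qquad \sigma_2=\frac{16\pi}{|\zeta|^2\sigma_N}\frac{d\sigma^{diff}}{dt}\bigg|_{t=0}. \tag{6}$$

At fixed $b$ we use the traversed thickness $\tau=\int_{-\infty}^z\rho\,dz'$ as the coordinate, $0\le\tau\le T(b)$. A dot denotes $d/d\tau$. For state-valued functions put $(X,Y)=\int_0^Td\tau\,\langle X|Y\rangle$. The free propagator and its adjoint are

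$$(GX)(\tau)=\int_0^\tau\! d\tau' e^{-iK(z-z')}X(\tau'),\qquad (G^\dagger X)(\tau)=\int_\tau^T\! d\tau' e^{-iK(z-z')}X(\tau'). \tag{7}$$

We write $G_k$ and $G_k^\dagger$ for the same operators on scalar functions, with $K$ replaced by the number $k$. Eqs. (1)–(3) become

$$\psi=\zeta G(d-S\psi),\qquad \Delta(b)=\mathrm{Re}\,\zeta\,(d,\psi),\qquad \alpha=1-\frac1A\int d^2b\,\Delta(b). \tag{8}$$

Unitarity of $e^{-iKz}$ gives the flux balance

$$\frac{d}{d\tau}\|GX\|^2=2\,\mathrm{Re}\,\langle X|GX\rangle. \tag{9}$$

Multiplying by a positive non-increasing function $\lambda(\tau)$ and integrating by parts, one finds

$$\mathrm{Re}\,(\lambda X,GX)\ge0. \tag{10}$$

We shall use the weights

$$\lambda_c(\tau)=\frac{\tilde h_c(\tau)}{h_c(\tau)},\qquad h_c(\tau)=\frac{1-e^{-c\tau}}{c},\qquad \tilde h_c(\tau)=h_c(T-\tau),\qquad c>0. \tag{11}$$

Their $1/\tau$ singularity gives no boundary term, because $\|GX\|^2=O(\tau^2)$ for bounded $X$.

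The eikonal shadowing coefficient of a single frozen state is

$$g_A(\sigma)=\frac1A\int d^2b\;h_{\sigma/2}\big(T(b)\big). \tag{12}$$

It is convex and decreases from 1 to 0. For a uniform sphere of radius $R$,

$$g_A(\sigma)=\frac3y\left[\frac12-\frac{1-(1+y)e^{-y}}{y^2}\right],\qquad y=\sigma\rho R. \tag{13}$$

All numbers below refer to $R=1.2A^{1/3}$ fm, which gives $\rho R=0.982$ fm$^{-2}$ for $^{208}$Pb and $0.567$ fm$^{-2}$ for $^{40}$Ca.

Finally, the formula of the leading twist approach [3], with $\sigma_{soft}=2c$, reads

$$\Delta^{(c)}=\mathrm{Re}\,\zeta^2\!\int\!\mu(dk)\int_0^T\! d\tau\!\int_0^\tau\! d\tau'\,e^{-ik(z-z')-\zeta c(\tau-\tau')}. \tag{14}$$

## III. BOUNDS ON THE SHADOWING CORRECTION

We derive two upper and two lower bounds on $\Delta(b)$.

The first upper bound uses $\sigma_2$ alone. Put $\chi=\psi/\zeta$, $N=\|\chi\|^2$ and $q=|\langle d|\chi\rangle|$. The Schwarz inequality gives $q^2\le aN$. Since $d=S^{1/2}e$, it also gives $q^2\le\langle\chi|S|\chi\rangle$. From eq. (9) and $\mathrm{Re}\,\zeta=1$,

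$$\tfrac12\dot N=\mathrm{Re}\,\langle d|\chi\rangle-\langle\chi|S|\chi\rangle\le q-q^2. \tag{15}$$

Therefore

$$n(\tau)\equiv2a\int_0^\tau(q-q^2)\,d\tau'\ \ge\ aN\ \ge\ q^2. \tag{16}$$

Define $H(n)=\sqrt n$ for $n\le1$ and $H(n)=(1+n)/2$ for $n\ge1$. For every $\epsilon>0$,

$$\frac{d}{d\tau}H(n+\epsilon)\le a(1-q). \tag{17}$$

Indeed, if $n+\epsilon\le1$, the left side equals $aq(1-q)/\sqrt{n+\epsilon}$, and $q\le\sqrt{n+\epsilon}\le1$. Otherwise it equals $aq(1-q)=a(1-q)-a(1-q)^2$.

Let $\Phi(\tau)=\int_0^\tau(1-q)\,d\tau'$. Integrating eq. (17) and letting $\epsilon\to0$ gives

$$a\Phi\ge H(n)\ge\sqrt n\ge q=1-\dot\Phi .$$

Hence $\Phi(T)\ge h_a(T)$. Since $\Delta\le|\zeta|^2\int_0^T q\,d\tau$, we obtain

$$\Delta\le(1+\eta^2)\,[T-h_a(T)],\qquad 1-\alpha\le(1+\eta^2)\,[1-g_A(\sigma_2)]. \tag{18}$$

Thus, for $\eta=0$, no mass spectrum and no set of non-diagonal transitions can give more shadowing than one frozen state with cross section $\sigma_2$.

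The second upper bound uses the whole spectrum. Put $B=\zeta^{-1}+S^{1/2}GS^{1/2}$. By eq. (8), $B^{-1}e=\zeta(e-S^{1/2}\psi)$, so that $\mathrm{Re}\,(e,B^{-1}e)=T-\Delta$. For any trial functions $Y,\tilde Y$ one has the Schwinger-type identity [13]

$$(e,B^{-1}e)=(\tilde Y,e)+(e,Y)-(\tilde Y,BY)+(\tilde u,B^{-1}u), \tag{19}$$

where $u=e-BY$ and $\tilde u=e-B^\dagger\tilde Y$.

Choose $Y=\zeta fe$ and $\tilde Y=\zeta^*\tilde fe$, with $f=\exp(-c\tau)$ and $\tilde f=\exp[-c(T-\tau)]$. Then

$$u=ch_c\,e-\zeta S^{1/2}G(fd),\qquad \tilde u=c\tilde h_c\,e-\zeta^*S^{1/2}G^\dagger(\tilde fd). \tag{20}$$

The terms proportional to $e$ cancel in $\tilde u-\lambda_cu$. Using $S\le\bar a$, we get at each $\tau$

$$\|\tilde u-\lambda_cu\|^2\le\bar a\int\mu(dk)\,|m_k^+|^2,\qquad m_k^+=\zeta^*G_k^\dagger\tilde f-\zeta\lambda_c\,G_kf. \tag{21}$$

Let $v=B^{-1}u$. Eq. (10) and $\mathrm{Re}\,\zeta^{-1}=|\zeta|^{-2}$ give $\mathrm{Re}\,(\lambda_cu,v)\ge|\zeta|^{-2}(\lambda_cv,v)$. Completing the square,

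$$\mathrm{Re}\,(\tilde u,v)\ge\frac{(\lambda_cv,v)}{|\zeta|^2}+\mathrm{Re}\,(\tilde u-\lambda_cu,v)\ge-\frac{|\zeta|^2}{4}\int_0^T\frac{d\tau}{\lambda_c}\,\|\tilde u-\lambda_cu\|^2.$$

The real part of the first three terms in eq. (19) is $T-c^2\int_0^T h_c\tilde h_c\,d\tau-\mathrm{Re}\,\zeta^2(\tilde fd,G(fd))$. Consequently, for every $c>0$,

$$\Delta\le\Delta_+\equiv c^2\!\int_0^T\! h_c\tilde h_c\,d\tau+\int\!\mu(dk)\!\int_0^T\!d\tau\left[\mathrm{Re}\big(\zeta^2\tilde f\,G_kf\big)+\frac{\bar a|\zeta|^2}{4\lambda_c}|m_k^+|^2\right]. \tag{22}$$

We turn to the lower bounds. Put $j=S\psi$. At each $\tau$,

$$\langle j|\bar a\psi-j\rangle=\langle\psi|S(\bar a-S)|\psi\rangle\ge0. \tag{23}$$

Let $\psi_1$ solve eq. (8) with $S$ replaced by $\bar a$ and with the same $d$. It gives the correction $\Delta^{(\bar a)}$. Its spectral components are those of $d$ multiplied by

$$\phi_k(\tau)=\zeta\int_0^\tau d\tau'\,e^{-ik(z-z')-\zeta\bar a(\tau-\tau')}.$$

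Define $\xi=j-\bar a\psi_1$ and $B_1=\zeta^{-1}+\bar aG$. Then $\psi=\psi_1-\zeta G\xi$ and $\bar a\psi-j=-\zeta B_1\xi$. Eq. (23) therefore implies $\mathrm{Re}\,\langle\bar a\psi_1+\xi|B_1\xi\rangle\le0$. We integrate this with the weight $\lambda=\lambda_{\bar a}$ and use eq. (10):

$$\frac{(\lambda\xi,\xi)}{\bar a|\zeta|^2}+\mathrm{Re}\,\big(B_1^\dagger(\lambda\psi_1),\xi\big)\le0. \tag{24}$$

On the other hand, $\Delta-\Delta^{(\bar a)}=-\mathrm{Re}\,(\zeta^{*2}G^\dagger d,\xi)$. Adding the non-positive left side of eq. (24) to this expression and completing the square in $\xi$, we find

$$\Delta\ge\Delta_-\equiv\Delta^{(\bar a)}-\frac{\bar a|\zeta|^2}{4}\int\!\mu(dk)\!\int_0^T\frac{d\tau}{\lambda_{\bar a}}\,|m_k^-|^2, \tag{25}$$

$$m_k^-=\zeta^{*2}\,G_k^\dagger1-\big(1/\zeta^{*}+\bar aG_k^\dagger\big)(\lambda_{\bar a}\phi_k). \tag{26}$$

The integrals in eqs. (22) and (25) converge, since $m_k^\pm=O(T-\tau)$ uniformly in $k$. The unknown operator $S$ no longer appears in them. Both bounds coincide with Gribov's formula at second order in the density.

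For $\eta=0$ there is a second, simpler lower bound, which is never negative. Eqs. (9) and (23) give

$$\Delta=\tfrac12\|\psi(T)\|^2+(\psi,S\psi)\ge\tfrac12\|D-J\|^2+\frac{\|J\|^2}{\bar aT}.$$

Here $D=(Gd)(T)$ and $J=(Gj)(T)$, and we used $\|J\|^2\le T\,(j,j)$. The minimum over $J$ is $\|D\|^2/(2+\bar aT)$. Thus

$$\Delta\ge\frac{\Delta_2}{1+\sigma_{max}T/4},\qquad \Delta_2=\frac12\int\mu(dk)\left|\int dz\,\rho(b,z)\,e^{ikz}\right|^2. \tag{27}$$

The numerator is the double scattering term with its full longitudinal form factor. An expression of the Schwimmer form [6,7] is therefore a strict lower bound when $\sigma_{max}$ stands in the denominator.

## IV. SHADOWING OF THE HARD COMPONENT

The bounds show that the shadowing of a component is governed by the ratio $\langle\hat\sigma^2\rangle/\langle\hat\sigma\rangle$. In [10] weak shadowing of the hard component is explained by the smallness of the photon wave function at the peak of the dipole cross section. But the same wave function enters the nucleon cross section, so its smallness does not make the ratio small. We now show that the equations of [10] imply strong shadowing.

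The hard dipole cross section of [14], with the saturation modification of [10], is

$$\sigma(r)=(0.072\,r^2+1.89\,r^6)\,(r^2s)^{0.44}\,e^{-\nu r},$$

$$\nu=\frac{3.27}{\sqrt{1-0.7e^{-\omega}}},\qquad \omega=10\,(3\cdot10^{-4}\,r^2s)^{-0.288}. \tag{28}$$

Here $r$ is the dipole size and $s$ is the squared photon–nucleon energy. All quantities are in GeV-based units [14]. At very small $x$, eqs. (46) and (51) of [10] reduce to

$$\alpha_{hard}=\frac{\int(dr/r)\,w(r)\,\sigma(r)\,g_A(\sigma(r))}{\int(dr/r)\,w(r)\,\sigma(r)},\qquad w(r)=r^2\!\int_0^1\!dz_q\,|\Psi(r,z_q)|^2, \tag{29}$$

apart from a factor $(A-1)/A$ in $1-\alpha_{hard}$. The weight $w$ is a positive superposition of $[\varepsilon rK_0(\varepsilon r)]^2$ and $[\varepsilon rK_1(\varepsilon r)]^2$, where $\varepsilon^2=z_q(1-z_q)Q^2+m_f^2$.

Consider first the limit $x\to0$. The function $s^{-0.44}\sigma(r)$ lies between two positive, $s$-independent functions $\varphi_-(r)$ and $\varphi_+(r)$, obtained by setting $\nu=3.27/\sqrt{0.3}$ and $\nu=3.27$. By dominated convergence,

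$$\alpha_{hard}\le\frac{\int(dr/r)\,w\,\varphi_+\,g_A(s^{0.44}\varphi_-)}{\int(dr/r)\,w\,\varphi_-}\longrightarrow0\qquad(s\to\infty). \tag{30}$$

This holds at every fixed $Q^2$, with or without the saturation modification.

The effect is large already within the range studied in [10]. Take $^{208}$Pb, $s=10^7$ GeV$^2$, $Q^2\le1$ GeV$^2$, and light quarks with $m_f\le0.33$ GeV, so that $\varepsilon\le0.6$ GeV. This includes the point $x=10^{-7}$, $Q^2=1$ GeV$^2$ of Fig. 6 of [10]. We prove that $\alpha_{hard}<0.7$, which is equivalent to

$$\int\frac{dr}{r}\,w(r)\,F(\sigma(r))>0,\qquad F(\sigma)=\sigma\,[0.7-g_A(\sigma)]. \tag{31}$$

Two properties of $w$ are needed. First, $w/r^2$ decreases, because $K_0$ and $K_1$ do. Second, $w\,e^{1.2r}$ increases, because both functions

$$ye^yK_1(y)=\int_0^\infty\! dt\,e^{-t}\sqrt{t^2+2yt},\qquad ye^yK_0(y)=\int_0^\infty\!\frac{y\,e^{-t}\,dt}{\sqrt{t^2+2yt}}$$

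increase with $y$.

Substitution in eq. (28) gives the following values.

| $r$, GeV$^{-1}$ | 0.5 | 1 | 1.25 | 1.5 | 1.75 | 2 | 2.25 | 2.5 | 3 |
|---|---|---|---|---|---|---|---|---|---|
| $\nu$, GeV | 3.565 | 3.797 | 3.884 | 3.960 | 4.025 | 4.083 | 4.135 | 4.183 | 4.265 |
| $\sigma$, mb | 2.03 | 20.6 | 32.5 | 38.2 | 36.4 | 29.7 | 21.4 | 13.9 | 4.70 |

Between these points $\sigma$ is controlled by its logarithmic slope,

$$p=\frac{d\ln\sigma}{d\ln r}=2.88+\frac{105\,r^4}{1+26.25\,r^4}-\nu r\left(1+\frac{0.288\cdot0.7\,\omega}{e^\omega-0.7}\right). \tag{32}$$

The last bracket lies between 1 and 1.11, and $\nu$ increases with $r$. It follows that:

- $p\ge1.6$ for $r\le0.5$, as one sees by treating $r\le0.3$ and $r\ge0.3$ separately. Hence $\int_0^{0.5}\sigma\,dr/r\le1.28$ mb.
- $p>0$ on $[1,1.5]$ and $p\ge-1.1$ on $[1.5,1.75]$. Hence $\sigma\ge20$ mb on $[1,1.25]$ and $\sigma\ge32$ mb on $[1.25,1.75]$.
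- $p<0$ for $r\ge1.75$ and $p\le-5.9$ for $r\ge3$. Hence $\int_3^\infty\sigma\,r\,dr\le10.9$ mb GeV$^{-2}$.

Eq. (13) gives $g_A=0.690,\ 0.532,\ 0.426,\ 0.398$ at $\sigma=11,\ 20,\ 29,\ 32$ mb. Above 11 mb, $F$ is positive and increasing. It exceeds $3.3,\ 7.9,\ 9.6$ mb at the last three points. Below 11 mb, convexity of $g_A$ gives $F\ge-0.3\sigma(1-\sigma/11\,\mathrm{mb})$. So everywhere $F\ge-0.3\sigma$ and $F\ge-0.83$ mb.

Split the integral (31) at $r=1.75$. In the first part, $w$ lies below $w(1)e^{1.2(1-r)}$ for $r<1$ and above it for $r>1$. The integral of the convex function $e^{-1.2r}/r$ over $[0.5,1]$ is at most 0.350, by the trapezoid inequality. Over $[1,1.25]$ and $[1.25,1.75]$ it is at least 0.0576 and 0.0550, by the midpoint inequality. In units of $w(1)e^{1.2}$, the first part is therefore at least

$$-0.3\cdot1.28-0.83\cdot0.350+3.3\cdot0.0576+9.6\cdot0.0550>0.04.$$

In the second part, $w$ lies above $w(2.5)(r/2.5)^2$ for $r<2.5$ and below it for $r>2.5$. The interval $[2.25,2.5]$ contributes positively and can be dropped. In units of $w(2.5)/2.5^2$, the intervals $[1.75,2]$, $[2,2.25]$, $[2.5,3]$ and $[3,\infty)$ give at least

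$$7.9\cdot0.468+3.3\cdot0.531-0.83\cdot1.375-0.3\cdot10.9>1.0.$$

Both parts are positive, and so

$$\alpha_{hard}(^{208}\mathrm{Pb})<0.70\qquad(s=10^7\ \mathrm{GeV}^2,\ Q^2\le1\ \mathrm{GeV}^2). \tag{33}$$

If the light-quark hard component carries a fraction $f_h$ of $F_{2N}$, neglecting its shadowing overestimates $\alpha$ here by more than $0.3f_h$. The description of $\alpha(x)$ at the smallest $x$ as dilution by an unshadowed component therefore does not follow from the model (28).

## V. RESULTS FOR SHADOWING COEFFICIENTS

Collecting eqs. (8), (22) and (25), we have

$$1-\frac1A\int d^2b\,\Delta_+\ \le\ \alpha\ \le\ 1-\frac1A\int d^2b\,\Delta_-. \tag{34}$$

At each $b$ one may optimize $c$, and use eq. (18) or, for $\eta=0$, eq. (27) where they are stronger.

To see when eq. (34) is optimal, take $\eta=0$ and a nucleus of finite size, with chord length $L$ at the given $b$. At $k=0$,

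$$G_0f=h_c,\qquad G_0^\dagger\tilde f=\tilde h_c,\qquad \phi_0=h_{\bar a},\qquad (1+\bar aG_0^\dagger)\tilde h_{\bar a}=T-\tau,$$

so $m_0^\pm=0$. This is the reason for the choice (11).

For $k\neq0$, write $m_k^-=(1+\bar aG_k^\dagger)(\tilde\phi_k-\lambda_{\bar a}\phi_k)$, where $\tilde\phi_k=\int_\tau^Td\tau'\,e^{-ik(z-z')-\bar a(\tau'-\tau)}$. We apply $|e^{i\theta}-1|\le|\theta|$ before and after the point $z$, or else bound the phase factors by unity. This gives

$$|m_k^+|\le\kappa\,\tilde h_c,\qquad |m_k^-|\le\kappa\,(T-\tau),\qquad \kappa=\min(2,kL). \tag{35}$$

The terms containing $m_k^\pm$ are thus of order $(kL)^2$ for nearly coherent states. For $kL\to\infty$ all kernels integrated with $\mu$ in eqs. (22) and (25) vanish, by the Riemann–Lebesgue lemma and dominated convergence.

Suppose now that the spectrum consists of a part with $kL\to0$, of weight $a_{coh}=\sigma_{coh}/2$, and a part with $kL\to\infty$. Choosing $c=a_{coh}$, we find

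$$\Delta_+\to a_{coh}\int_0^Th_{a_{coh}}\,d\tau,\qquad \Delta_-\to a_{coh}\int_0^Th_{\bar a}\,d\tau .$$

Eq. (34) becomes

$$g_A(\sigma_{coh})\le\alpha\le1-\frac{\sigma_{coh}}{\sigma_{max}}\,[1-g_A(\sigma_{max})]. \tag{36}$$

Both ends are reached in this limit by models with the prescribed $\mu$.

For the upper end, take $S=\bar a$ on all diffractive states and add a decoupled point-like state carrying the weight $1-a/\bar a$ of $e$. Then $\Delta=\Delta^{(\bar a)}$.

For the lower end, take $S=|d\rangle\langle d|$ and $e=d/\sqrt a$. The function $q=\langle d|\psi\rangle$ then solves $q=\mathcal G(1-q)$ with $\mathcal G=\int\mu(dk)\,G_k$. In the limit, $\mathcal G\to a_{coh}G_0$ strongly, and $\|(1+\mathcal G)^{-1}\|\le1$ by eq. (10). Hence $q\to a_{coh}h_{a_{coh}}$, as required.

The second model also shows why eq. (34) cannot be replaced by a scan of $\sigma_{soft}$ over $[\sigma_2,\sigma_{max}]$ in eq. (14). Let $\sigma_2=\sigma_{max}$, with half of the weight at $k=0$ and half at large $k$. The scan reduces to a single value, near the upper end of eq. (36). The second model has the same nucleon data and lies near the lower end.

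For illustration, take the black disc estimate $\sigma_{max}=60$ mb [5]. For lead, eq. (36) gives:

| $\sigma_{coh}$, mb | 10 | 20 | 30 |
|---|---|---|---|
| allowed $\alpha$ | 0.71–0.87 | 0.53–0.75 | 0.42–0.62 |

Since both ends are attained, more precise values of $\sigma_N$ and $\mu$ cannot narrow these intervals. One measurement on a lighter nucleus can. The use of light nuclei to isolate multiple scattering terms was proposed in [15]. We find the optimal use of one inclusive measurement by the Markov–Krein method for moment problems [16].

This last step assumes frozen fluctuations, $K=0$, and $\eta=0$. Then $\alpha_A=\int P(d\sigma)\,g_A(\sigma)$, where $P$ is the distribution of $\hat\sigma$ in the state $e$. It is supported in $[0,\sigma_{max}]$ and has mean $\sigma_2$.

Let $\alpha_{A'}$ be known for a nucleus $A'<A$, strictly inside its interval (36). By continuity, two two-point distributions reproduce both $\sigma_2$ and $\alpha_{A'}$. One, $P_+$, is supported on $\{0,\sigma_+\}$. The other, $P_-$, is supported on $\{\sigma_-,\sigma_{max}\}$. We show that they are extremal.

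Let $\Sigma_A(t)$ be the area of the region where $T(b)>t$. Then

$$g_A(\sigma)=\frac1A\int_0^\infty dt\,\Sigma_A(t)\,e^{-\sigma t/2}.$$

Assume that $\Sigma_{A'}/\Sigma_A$ is non-increasing and not constant. This holds for uniform spheres of equal density, where $\Sigma=\pi(R^2-t^2/4\rho^2)_+$. The ratio $g_{A'}''/g_A''$ is proportional to the mean of $\Sigma_{A'}/\Sigma_A$ with the weight $t^2\Sigma_Ae^{-\sigma t/2}$. Its derivative is proportional to minus the covariance of $t$ and $\Sigma_{A'}/\Sigma_A$, so it is positive. Consequently the second derivative of

$$\Pi(\sigma)=g_A(\sigma)-\beta_0-\beta_1\sigma-\beta_2\,g_{A'}(\sigma) \tag{37}$$

has at most one zero, at which it passes from positive to negative values. Since $g_{A'}''>0$, the constants $\beta_i$ can be chosen to give $\Pi$ any prescribed simple zero and double zero. By Rolle's theorem there are then no other zeros, and the zero of $\Pi''$ lies between the two.

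With a simple zero at 0 and a double zero at $\sigma_+$, this gives $\Pi\le0$ on $[0,\sigma_{max}]$. With a double zero at $\sigma_-$ and a simple zero at $\sigma_{max}$, it gives $\Pi\ge0$. The last three terms of eq. (37) have the same average under $P$ and $P_\pm$. Therefore

$$\int P_-(d\sigma)\,g_A(\sigma)\le\alpha_A\le\int P_+(d\sigma)\,g_A(\sigma), \tag{38}$$

and both ends are attained.

As an example, take $\sigma_2=20$ mb and $\sigma_{max}=60$ mb. Eq. (36) allows $0.678\le\alpha_{Ca}\le0.792$. A hypothetical value $\alpha_{Ca}=0.7456$ corresponds to $\sigma_+=40$ mb and $\sigma_-=7.0$ mb. Eq. (38) then gives

$$0.650\le\alpha_{Pb}\le0.669, \tag{39}$$

in place of $0.532\le\alpha_{Pb}\le0.747$. The interval is more than ten times narrower. An experimental error in $\alpha_{Ca}$ would enter $\alpha_{Pb}$ with a factor of about two.

## VI. CONCLUSIONS

The main result is the two-sided bound (34), together with the simple inequalities (18) and (27). They hold for every model of the form (2), and require neither the diagonal approximation, nor frozen fluctuations, nor a truncation of the multiple scattering series. Assumptions about gluon saturation in the nucleon enter only through the spectrum $\mu$ and the limit $\sigma_{max}$.

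For $\eta=0$ the bounds are optimal when the spectrum separates into coherent and incoherent states. For frozen fluctuations, one lighter nucleus reduces the allowed range to the optimal interval (38).

For the model of [10], the hard component is not close to unshadowed at very small $x$. Its light-quark part is suppressed by more than 30% in lead, treated as a uniform sphere, at $x=10^{-7}$ and $Q^2=1$ GeV$^2$. The suppression becomes complete as $x\to0$.

The bounds remain valid when much of the spectrum has $kL\sim1$, or when $\eta\ne0$, but we do not claim that they are optimal there. Corrections to the optical limit and effects outside eq. (2) are not covered. The intervals quoted in the fifth Section come from closed formulas with illustrative input. An evaluation of eq. (34) with HERA diffractive fits and realistic densities requires only quadratures and has not been carried out here.
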